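\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\mA}{\mathcal A}
\newcommand{\R}{\mathbf R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[Transitions to Turing Patterns]
{Continuous and Jump Transitions to Turing Patterns
at Critical Eigenvalues of Arbitrary Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Turing stability boundary of an activator--inhibitor system on a
bounded domain has one arc for each positive Neumann eigenvalue. We give
criteria for the type of transition on every arc and describe the
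bifurcated attractor, whatever the multiplicity. On a rectangle the
outcome depends on the arithmetic of the aspect ratio. Under explicit
open conditions on the kinetics, the fraction of the first $n$ arcs with
a continuous transition tends to a number in $(0,1)$ if the squared
aspect ratio is irrational, and is $(\log n)^{-1/2+o(1)}$ if it is
rational. On a square, almost every transition is a jump. Yet for each
$m$ there are infinitely many arcs where the attractor is an
$(m-1)$-sphere with $3^m-1$ steady states, and we determine which of
them are joined by heteroclinic orbits. The conditions are verified for
Schnakenberg and Gierer--Meinhardt kinetics.
\end{abstract}

\maketitle

\section{Introduction}

A reacting and diffusing mixture can lose its uniformity in two ways.
A pattern may grow gradually from zero amplitude as a parameter passes
Turing's threshold~\cite{tu}, or the mixture may leave the vicinity of
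the uniform state abruptly. Linear analysis locates the threshold, but
the nonlinear terms decide between these alternatives.

Kaper, Wang, and Yari~\cite{kwy} studied this question for two species
by means of attractor bifurcation theory~\cite{mw}. They gave conditions
under which the bifurcated attractor is a pair of points (on an interval
or a non-square rectangle) or a circle with eight steady states (on a
square). Their analysis concerns the first positive Neumann eigenvalue,
which is critical only if the domain is about half a wavelength across.
The full stability boundary consists of infinitely many arcs
$\Gamma_1,\Gamma_2,\ldots$, which are met in turn as the domain grows.
On a square, the corresponding multiplicities are unbounded.

Later work on dynamic transitions~\cite{mw-p} treats simple and double
critical eigenvalues~\cite{yl} and the Brusselator with several critical
modes~\cite{choi,ms}. Equivariant bifurcation theory gives the amplitude
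equations for four or eight wave vectors on a square lattice
\cite{erm,dss,js}. In particular, Judd and Silber~\cite{js} computed the
coupling of two waves as a function of their angle for general
two-species kinetics. Our function $K$ below is this coefficient, and
its singularity at $60^\circ$ is familiar. For a scalar cubic Dirichlet
problem on a rectangle, $3^m-1$ solutions are known to bifurcate from an
eigenvalue of multiplicity $m$~\cite{mp,cf}. As for the attractor,
general theory gives it the shape of a sphere in the sense of
Borsuk~\cite{sa}, while Field's theorem~\cite{field} gives a true sphere
for the cubic truncation.

Our purpose is to treat all the arcs $\Gamma_n$. On any domain, two
explicit polynomials on the critical eigenspace decide the type of
transition, apart from a borderline case (Theorem~\ref{th-type}). We
give conditions under which the attractor of the full system is a sphere
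(Theorem~\ref{th-structure}). On a rectangle, these criteria and the
list of bifurcated steady states are read off from one symmetric matrix
(Theorem~\ref{th-rect}). The two points and the circle of~\cite{kwy} are
the first members of a family of spheres of every dimension, all of
which occur for a single system on a square (Theorem~\ref{th-spheres}).

The main result, Theorem~\ref{th-main}, shows that the continuous
transition found in~\cite{kwy} is exceptional on the square. Suppose
that one quadratic coefficient of the kinetics is nonzero. Then,
\emph{however strongly the cubic terms saturate}, the transition is a
jump on all but at most $n(\log n)^{-1/2+o(1)}$ of the first $n$ arcs.
The exponent $1/2$ is sharp. Continuous transitions are equally rare on
every rectangle with rational squared aspect ratio. If that number is
irrational, they have a density, which we compute.

The mechanism is as follows. When the critical wave vectors are spread
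around their circle, many pairs are close to resonance, and this makes
the flow on the center manifold expand volume. That lattice points on
most circles are well spread is due to K\'atai and K\"ornyei~\cite{kk}
and Erd\H{o}s and Hall~\cite{eh}; Dias~\cite{dias} treats other
quadratic forms. We use their method, with high moments, to bound the
exceptional set. Circles with clustered lattice points, which give our
spheres, go back to Cilleruelo~\cite{cil}.

Sections~\ref{s-problem} and~\ref{s-exchange} contain the setting and
the linear theory. General domains are treated in
Section~\ref{s-general}, rectangles in Section~\ref{s-rect}, and the
limit $n\to\infty$ in Section~\ref{s-high}. Examples and conclusions
follow. The Appendix states the results that we quote and proves an
arithmetic lemma.

\section{Statement of the Problem\label{s-problem}}

Let $\Omega$ be a bounded Lipschitz domain of dimension at most three.
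We consider
\begin{equation}
 U_t=\Delta U+\gamma f(U,V),\qquad V_t=d\Delta V+\gamma g(U,V)
\end{equation}
with Neumann conditions and positive parameters $\lambda=(\gamma,d)$.
Increasing $\gamma$ is equivalent to dilating $\Omega$. The smooth
functions $f$ and $g$ vanish at $(\bar u,\bar v)$, and their Jacobian
matrix $B$ at that point satisfies
\begin{equation}\label{kin}
 f_u>0>g_v,\qquad \tr B<0<\det B .
\end{equation}

\subsection{Abstract Evolution Equation}
With $D=\operatorname{diag}(1,d)$, the deviation
$w=(U-\bar u,V-\bar v)$ satisfies
\begin{equation}\label{eq-w}
 w_t=L_\lambda w+\gamma G(w),\qquad L_\lambda=D\Delta+\gamma B .
\end{equation}
Here $G(w)=G_2(w,w)+G_3(w,w,w)+O(|w|^4)$, with symmetric multilinear
maps $G_2,G_3$ on $\R^2$. The phase space is the Hilbert space
$X=(\operatorname{dom}(I-\Delta)^{7/8})^2$. It embeds in
$(L^\infty)^2$, so $G:X\to(L^2)^2$ is smooth near $0$. We write
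$\langle\phi\rangle$ for the mean of $\phi$ over $\Omega$ and use the
norm $|\phi|=\langle\phi^2\rangle^{1/2}$ on $L^2$.

\subsection{Types of Transition}
We fix $\gamma$ and let $d$ increase through the value $d_0$ at which
$w=0$ loses stability. The following is a local form of the terminology
of~\cite{mw-p}.

\begin{definition}
The transition at $\lambda_0=(\gamma,d_0)$ is \emph{continuous} if $w=0$
is asymptotically stable at $\lambda_0$, and \emph{discontinuous} if it
is unstable there. It is a \emph{jump} if there is a closed ball
$\mathcal U\subset X$ about $0$ such that, for all small $d-d_0\ge0$,
the initial data whose solutions remain in $\mathcal U$ for all $t\ge0$
form a nowhere dense set.
\end{definition}

A jump is discontinuous. It excludes every stable pattern, steady or
time-dependent, in the interior of $\mathcal U$.

\section{Exchange of Stability\label{s-exchange}}

Let $0=\rho_0<\rho_1<\cdots$ be the \emph{distinct} Neumann eigenvalues
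of $-\Delta$. Let $E_j$ be the eigenspaces and $\Pi_j$ the orthogonal
projections onto them. On $E_j\times E_j$ the operator $L_\lambda$ acts
as $\gamma M(\rho_j/\gamma,d)$, where $M(\kappa,d)=B-\kappa D$. The
trace of $M$ is negative, and
\begin{equation}\label{det}
 \det M(\kappa,d)=\det B+|g_v|\kappa-d\kappa(f_u-\kappa).
\end{equation}
Thus $M(\kappa,d)$ is stable exactly when $d<\hat d(\kappa)$, where
\[
 \hat d(\kappa)=\frac{\det B}{f_u\kappa}
 +\frac{\det B+f_u|g_v|}{f_u(f_u-\kappa)}\quad(0<\kappa<f_u),
\]
and $\hat d=\infty$ elsewhere. On $(0,f_u)$ this function is strictly
convex, with a unique minimum $d_*=\hat d(\kappa_*)$. For $n\ge1$ put
\[
 \Gamma_n=\{(\gamma,d):\ d=\hat d(\rho_n/\gamma)<\hat d(\rho_j/\gamma)
 \text{ for all }j\ne n\}.
\]
This arc contains $(\rho_n/\kappa_*,d_*)$. The stability boundary
consists of the arcs $\Gamma_n$ and the corners where consecutive arcs
meet. The case treated in~\cite{kwy} is $\Gamma_1$.

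\begin{lemma}\label{l-exchange}
Let $(\gamma,d_0)\in\Gamma_n$, $\kappa=\rho_n/\gamma$, and
$m=\dim E_n$.
\begin{enumerate}
\item $\det M(\rho_j/\gamma,d_0)>0$ for all $j\ne n$.
\item For $d$ near $d_0$, $L_\lambda$ has a real semisimple eigenvalue
$\beta(d)$ of multiplicity $m$, with $\beta(d_0)=0<\beta'(d_0)$. The
rest of the spectrum has real part below a negative constant.
\item On a rectangle or a cube, $\kappa\to\kappa_*$ as $n\to\infty$,
uniformly on $\Gamma_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) restates the definition of $\Gamma_n$. The matrix
$M(\kappa,d_0)$ has the eigenvalues $0$ and $\tr M<0$, and
$\partial_d\det M<0$ by~\eqref{det}. The eigenvalues of
$M(\rho_j/\gamma,d)$ tend to $-\infty$ in real part as $j\to\infty$.
This gives (2). The monotonicity of $\hat d$ on each side of $\kappa_*$
forces $\rho_{n-1}/\gamma<\kappa_*<\rho_{n+1}/\gamma$. If $\ell$ is a
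side length, all the numbers $(\pi k/\ell)^2$ are eigenvalues. Hence
$\rho_{n+1}/\rho_n\to1$, and (3) follows.
\end{proof}

From now on we use $\beta$ as the parameter instead of $d$.

\section{Bifurcation Analysis -- General Domains\label{s-general}}

\subsection{Center-manifold Reduction}
Fix $\lambda_0\in\Gamma_n$ and write $M(\cdot)=M(\cdot,d_0)$. Let
$\zeta=(1,(\kappa-f_u)/f_v)$ and $\zeta^*$ be the right and left null
vectors of $M(\kappa)$, with $\zeta^*\cdot\zeta=1$. Define
\begin{gather}
 q=\zeta^*\cdot G_2(\zeta,\zeta),\qquad
 c=\zeta^*\cdot G_3(\zeta,\zeta,\zeta),\notag\\
 h(s)=c-2\zeta^*\cdot
 G_2\bigl(\zeta,M(s\kappa)^{-1}G_2(\zeta,\zeta)\bigr).\label{def-h}
\end{gather}
For $s=1$, the inverse means the map that annihilates $\zeta$ and
inverts $M(\kappa)$ on its range. These quantities depend on $\lambda_0$
only through $\kappa$. A subscript $*$ denotes their values for
$\kappa=\kappa_*$, $d_0=d_*$, which depend on the kinetics alone.
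For $\phi\in E_n$, put
\begin{equation}\label{def-Q}
 Q_3(\phi)=q\langle\phi^3\rangle,\qquad
 Q_4(\phi)=\sum_{j\ge0}h(\rho_j/\rho_n)\,|\Pi_j(\phi^2)|^2 .
\end{equation}

\begin{lemma}\label{l-reduction}
The flow of~\eqref{eq-w} on its center manifold is given by
\begin{equation}\label{reduced}
 \dot\phi=\beta\phi
 +\gamma\nabla\bigl(\tfrac13Q_3+\tfrac14Q_4\bigr)(\phi)
 +\mathcal R(\phi,\beta),\qquad\phi\in E_n,
\end{equation}
where $\mathcal R=O(|\phi|^4+|\beta||\phi|^2)$ and
$D_\phi\mathcal R=O(|\phi|^3+|\beta||\phi|)$.
\end{lemma}

\begin{proof}
Continue $\zeta,\zeta^*$ to normalized eigenvectors
$\zeta_\beta,\zeta^*_\beta$ of $M(\kappa,d)$. Write
$w=\phi\zeta_\beta+z$ with $\phi=\Pi_n(\zeta_\beta^*\cdot w)$. The
center manifold is a graph $z=\Phi(\phi,\beta)=O(|\phi|^2)$
(Section~\ref{a-dyn}), and on it
\[
 \dot\phi=\beta\phi+\gamma\Pi_n\bigl(\zeta_\beta^*\cdot
 G(\phi\zeta_\beta+\Phi)\bigr).
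\]
At $\beta=0$ we have $\dot z=D_\phi\Phi\,\dot\phi=O(|\phi|^3)$. The
quadratic terms of the equation for $z$ therefore give
\[
 \Phi(\phi,0)=-\sum_{j\ge0}\Pi_j(\phi^2)\,
 M(\rho_j/\gamma)^{-1}G_2(\zeta,\zeta)+O(|\phi|^3).
\]
So at $\beta=0$ the quadratic and cubic terms of $\dot\phi/\gamma$ are
\[
 q\,\Pi_n(\phi^2)\quad\text{and}\quad
 \Pi_n\Bigl(\phi\sum_jh(\rho_j/\rho_n)\Pi_j(\phi^2)\Bigr).
\]
These are the gradients of $Q_3/3$ and $Q_4/4$. Taylor's theorem gives
the bounds on $\mathcal R$.
\end{proof}

\subsection{Type of the Transition}
Let $\Sp$ be the unit sphere of the Euclidean space $E_n$, and let
$\Delta_E$ be the Laplacian of that space.

\begin{theorem}\label{th-type}
Let $\lambda_0\in\Gamma_n$.
\begin{enumerate}
\item If $Q_3\not\equiv0$, or if $Q_4$ takes a positive value, the
transition is discontinuous.
\item If $Q_3\equiv0$ and the quadratic form $\Delta_EQ_4$ is positive
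definite, the transition is a jump.
\item If $Q_3\equiv0$ and $Q_4<0$ on $\Sp$, the transition is
continuous. For small $\beta>0$ there is an attractor $\mA_\beta$ whose
points have norm of order $\beta^{1/2}$. It attracts every point of a
fixed neighborhood of $0$ in $X$, except those on the stable manifold of
$0$, which has codimension~$m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) At $\beta=0$ we have $\dot\phi=\nabla W+O(|\phi|^k)$, where $W$ is
homogeneous of degree $k\in\{3,4\}$ and positive somewhere. With
$\phi=ru$, $u\in\Sp$,
\[
 \dot r=r^{k-1}\bigl(kW(u)+O(r)\bigr),\qquad
 \frac{d}{dt}W(u)=r^{k-2}\bigl(|\nabla_\Sp W(u)|^2+O(r)\bigr).
\]
Choose a regular value $\eta\in(0,\max_\Sp W)$ of $W|_\Sp$. As long as
$r$ is below a fixed radius, the condition $W(u)\ge\eta$ is preserved
and $\dot r\ge\eta r^{k-1}$. So arbitrarily small data reach that
radius.

(2) The vector field~\eqref{reduced} has divergence
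\[
 m\beta+\tfrac\gamma4\Delta_EQ_4(\phi)+O(|\phi|^3+|\beta||\phi|).
\]
This is positive for $0<|\phi|\le\delta$ and small $\beta\ge0$, with
$\delta$ independent of $\beta$. The set $Z$ of points whose forward
orbits stay in $|\phi|\le\delta$ is compact and forward invariant. If it
had positive volume, the time-one map would carry it onto a subset of
larger volume. So $Z$ has no interior.

Let $\Theta$ be the asymptotic phase of Section~\ref{a-dyn}. If
$\mathcal U$ is small enough, $\Theta$ maps the closed set of data that
remain in $\mathcal U$ into $Z$. Since $\Theta$ is an open map, that set
has no interior either.

(3) By~\eqref{reduced},
\[
 \tfrac12\tfrac{d}{dt}|\phi|^2
 =\beta|\phi|^2+\gamma Q_4(\phi)+O(|\phi|^5+|\beta||\phi|^3).
\]
For small $\beta\le0$ this is negative on a fixed punctured ball. For
$\beta>0$ put $\phi=(\beta/\gamma)^{1/2}y$. There are constants
$0<r_1<r_2$ such that, within that ball, $|y|$ increases when
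$0<|y|\le r_1$ and decreases when $|y|\ge r_2$. Hence every nonzero
orbit enters the shell $r_1\le|y|\le r_2$ and stays there. Let
$\mA_\beta$ be the maximal invariant set of the shell, lifted to the
center manifold. The assertions in $X$ follow from Section~\ref{a-dyn},
the stable manifold being $\Theta^{-1}(0)$.
\end{proof}

Note that $Q_4-c\langle\phi^4\rangle$ does not involve $G_3$. Suppose
that $Q_3\equiv0$ and that $B$, $G_2$, and $\lambda_0$ are fixed. Then
there is a number $\bar c$ such that the transition is continuous for
$c<\bar c$ and discontinuous for $c>\bar c$. Only $c=\bar c$ is left
undecided.

\subsection{Structure of the Bifurcated Attractor}
In case (3), put $P=-Q_4/4$. In the variable $y$ and the time $\beta t$,
the field~\eqref{reduced} differs by $O(\beta^{1/2})$, in the $C^1$ norm
on bounded sets, from
\begin{equation}\label{trunc}
 \dot y=y-\nabla P(y).
\end{equation}
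At a nonzero equilibrium of~\eqref{trunc} the Jacobian is symmetric, and
the radial direction has eigenvalue $-2$. The \emph{index} of a
hyperbolic steady state is the dimension of its unstable manifold.

\begin{theorem}\label{th-structure}
Assume that $Q_3\equiv0$ and $Q_4<0$ on $\Sp$. The following statements
hold for small $\beta>0$.
\begin{enumerate}
\item If the equilibria of~\eqref{trunc} are hyperbolic, they correspond
bijectively, with equal indices, to the small steady states
$w=(\beta/\gamma)^{1/2}y\zeta+O(\beta)$ of~\eqref{eq-w}. Every solution
with small initial data converges to one of these. The attractor
$\mA_\beta$ consists of the nonzero ones and the heteroclinic orbits
between them.
\item If at every nonzero equilibrium of~\eqref{trunc} the $m-1$
nonradial eigenvalues exceed $-2$, then $\mA_\beta$ is a $C^1$ manifold
diffeomorphic to $S^{m-1}$.
\item If~\eqref{trunc} is Morse--Smale, then $\mA_\beta$ is homeomorphic
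to $S^{m-1}$. The flow on it is topologically equivalent to the flow of
$-\nabla_\Sp P$ on $\Sp$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The equilibria $y^k$ are finite in number. They continue to
equilibria $y^k_\beta=y^k+O(\beta^{1/2})$ of the perturbed field
$F_\beta$, with the same indices, and there are no others in
$|y|\le r_2$. Let $W=P-|y|^2/2$. Take cutoff functions $\chi_k$ with
disjoint supports, equal to $1$ near $y^k$, and put
\[
 W_\beta(y)=W\Bigl(y-\sum_k\chi_k(y)(y_\beta^k-y^k)\Bigr).
\]
The field $F_\beta+\nabla W_\beta$ tends to $0$ in $C^1$ and vanishes at
the points $y^k_\beta$. Also, $|\nabla W_\beta|$ is at least a fixed
multiple of the distance to these points. Hence
$|F_\beta+\nabla W_\beta|\le\frac12|\nabla W_\beta|$. So $W_\beta$ is a
strict Lyapunov function, and (1) follows.

For the other parts we begin with Field's construction~\cite{field}.
Put $y=R^{1/2}u$ with $u\in\Sp$, and divide the vector field by $R$.
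Then~\eqref{trunc} becomes
\begin{equation}\label{polar}
 u'=-\nabla_\Sp P(u),\qquad R'=2-8P(u)R .
\end{equation}
Let $\psi_t$ be the flow of the first equation, and put
$\Lambda_t(u)=8\int_0^tP(\psi_{-s}u)\,ds$. The graph $\Sigma$ of the
positive continuous function
\begin{equation}\label{graph}
 R(u)=2\int_0^\infty e^{-\Lambda_t(u)}\,dt
\end{equation}
is invariant. It attracts all nonzero orbits, uniformly on the shell,
because the second equation is linear and contracting.

(2) At an equilibrium, $R=1/(4P(u))$ and the nonradial part of the
Jacobian of~\eqref{trunc} is $-R\operatorname{Hess}_\Sp P$. The
hypothesis and compactness thus give
$\operatorname{Hess}_\Sp P\le8P-\eta$ on a neighborhood of the critical
set of $P|_\Sp$, for some $0<\eta<8\min_\Sp P$. A gradient orbit spends
a uniformly bounded time outside this neighborhood. Therefore
\begin{equation}\label{nh}
 e^{-\Lambda_t(u)}\|D\psi_{-t}(u)\|\le Ce^{-\eta t},\qquad t\ge0 .
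\end{equation}
The derivative of the integrand in~\eqref{graph} is then
$O(te^{-\eta t})$, so $\Sigma$ is $C^1$. The radial directions form an
invariant normal bundle with contraction factor $e^{-\Lambda_t}$, so
\eqref{nh} also says that $\Sigma$ is normally hyperbolic. It persists
for $F_\beta/R$ as the maximal invariant set in a fixed neighborhood of
$\Sigma$. For small $\beta$, the flow carries the whole shell into that
neighborhood in a fixed time. So the perturbed manifold is $\mA_\beta$.

(3) Extend~\eqref{trunc} from a large ball to $\R^m\cup\{\infty\}$, with
a source at $\infty$, and cut off the perturbation outside the ball.
Structural stability gives a topological equivalence close to the
identity. It maps $\Sigma$ onto $\mA_\beta$, since each is the
complement of the unstable manifolds of $0$ and $\infty$.
\end{proof}

For $\epsilon,\epsilon'\in\{-1,0,1\}^m\setminus\{0\}$, write
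$\epsilon'\prec\epsilon$ if $\epsilon'$ arises from $\epsilon$ by
replacing at least one nonzero entry by $0$. Let $k(\epsilon)$ be the
number of nonzero entries of $\epsilon$.

\begin{lemma}\label{l-symmetric}
If $\alpha<0$, $\alpha+(m-1)\sigma<0$, and $\sigma\ne\alpha$, the system
\[
 \dot y_i=y_i\Bigl(1+\alpha y_i^2+\sigma\sum_{j\ne i}y_j^2\Bigr),
 \qquad 1\le i\le m,
\]
is Morse--Smale. It has one nonzero equilibrium $y_\epsilon$ for each
sign vector $\epsilon$. If $\sigma<\alpha$, then $y_\epsilon$ has index
$k(\epsilon)-1$, and a heteroclinic orbit runs from $y_\epsilon$ to
$y_{\epsilon'}$ exactly when $\epsilon'\prec\epsilon$. If
$\sigma>\alpha$, the index is $m-k(\epsilon)$ and the connections are
reversed.
\end{lemma}

\begin{proof}
The first two inequalities give $P>0$ on $\Sp$. The flow on $\Sp$ is
\[
 u_i'=(\alpha-\sigma)u_i\Bigl(u_i^2-\sum_ju_j^4\Bigr).
\]
Changing the sign of $\alpha-\sigma$ reverses this flow, so in
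describing it we may take $\alpha>\sigma$. The equilibria are
$u_\epsilon=\epsilon/\sqrt k$ with $k=k(\epsilon)$. Their eigenvalues
are $2(\alpha-\sigma)/k$, repeated $k-1$ times, and
$-(\alpha-\sigma)/k$, repeated $m-k$ times.

The signs of the coordinates are preserved, and
\[
 \bigl(\log(u_i^2/u_j^2)\bigr)'=2(\alpha-\sigma)(u_i^2-u_j^2).
\]
In forward time, only the coordinates of largest modulus survive. In
backward time, all nonzero moduli tend to a common value. Hence
$W^u(u_\epsilon)=\{\operatorname{sign}u=\epsilon\}$, and
$W^s(u_{\epsilon'})$ consists of the points whose coordinates of largest
modulus have exactly the positions and signs given by $\epsilon'$.

These sets meet exactly when $\epsilon'=\epsilon$ or
$\epsilon'\prec\epsilon$. They are open pieces of the intersections of
$\Sp$ with two linear subspaces. The first contains the coordinate axes
with $\epsilon_i\ne0$, and the second contains those with
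$\epsilon'_i=0$. When the sets meet, these subspaces span $\R^m$, so the
intersection is transverse.

Now return to~\eqref{polar}, with either sign of $\alpha-\sigma$. The
stable manifold of $y_\epsilon$ is the cone over that of $u_\epsilon$.
Its unstable manifold is a smooth graph over that of $u_\epsilon$. This
holds near $y_\epsilon$ because the radial direction is stable, and
everywhere because the flow maps rays into rays. So transversality
carries over. Finally, the origin is a source.
\end{proof}

\section{Bifurcation Analysis -- Rectangular Domains\label{s-rect}}

\subsection{Center-manifold Reduction}
Let $\Omega=(0,\ell_1)\times(0,\ell_2)$. The critical wave vectors form
the set
\[
 S_n=\{\xi=(\pi k_1/\ell_1,\pi k_2/\ell_2):\ k\in\mathbf Z^2,\
 |\xi|^2=\rho_n\}.
\]
Let $\theta_\xi$ be the polar angle of $\xi$. Under sign changes of the
coordinates, $S_n$ splits into orbits $O_1,\ldots,O_m$. Let
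$\theta_i\in[0,\pi/2]$ be the angle of the member of $O_i$ in the closed
first quadrant. The size $\nu_i$ of $O_i$ is $4$, except for at most two
orbits on the axes, which have size $2$. The functions
$\varphi_i=\nu_i^{-1/2}\sum_{\xi\in O_i}e^{\mathrm i\xi\cdot x}$ form an
orthonormal basis of $E_n$.

We call $\rho_n$ \emph{resonant} if two vectors of $S_n$ make the angle
$2\pi/3$, that is, if three of them add up to zero. This holds exactly
when $\langle\phi^3\rangle\not\equiv0$ on $E_n$; in one direction, take
$\phi=\sum_i\varphi_i$. A square has no resonant eigenvalue, because
$\tan(2\pi/3)$ is irrational. At a resonant eigenvalue with $q\ne0$, the
transition is discontinuous by Theorem~\ref{th-type}.

Define an even, $\pi$-periodic function $K$ and a symmetric matrix
$A=(a_{ij})$ by
\begin{align}
 K(\theta)&=-h(0)-h(2+2\cos\theta)-h(2-2\cos\theta),\label{def-K}\\
 a_{ij}&=\tfrac12\bigl(K(\theta_i-\theta_j)+K(\theta_i+\theta_j)\bigr)
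 -\delta_{ij}K(0)/\nu_i .\label{def-a}
\end{align}

\begin{lemma}\label{l-matrix}
If $\rho_n$ is not resonant, then $Q_3\equiv0$ and
\[
 Q_4\Bigl(\sum_iy_i\varphi_i\Bigr)=-\sum_{i,j}a_{ij}y_i^2y_j^2 .
\]
Thus~\eqref{trunc} reads $\dot y_i=y_i(1-\sum_ja_{ij}y_j^2)$.
\end{lemma}

\begin{proof}
Write $\phi=\sum_\xi\phi_\xi e^{\mathrm i\xi\cdot x}$, with
$\phi_\xi=y_i/\sqrt{\nu_i}$ on $O_i$. Two distinct circles meet in at
most two points, so a nonzero sum $\xi+\xi'$ determines the unordered
pair $\{\xi,\xi'\}$. The Fourier coefficients of $\phi^2$ are therefore
$\sum\phi_\xi^2$ at $0$, $\phi_\xi^2$ at $2\xi$, and
$2\phi_\xi\phi_{\xi'}$ at $\xi+\xi'$ for $\xi'\ne\pm\xi$. By Parseval's
identity, with the last sum taken over ordered pairs,
\[
 Q_4=h(0)\Bigl(\sum\phi_\xi^2\Bigr)^2+h(4)\sum\phi_\xi^4
 +2\sum_{\xi'\ne\pm\xi}
 h\Bigl(\frac{|\xi+\xi'|^2}{\rho_n}\Bigr)\phi_\xi^2\phi_{\xi'}^2 .
\]
Average the last sum with its image under $\xi'\mapsto-\xi'$. Since
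$K(0)=-2h(0)-h(4)$, the result is
\[
 -Q_4=\sum_{\xi,\xi'}K(\theta_\xi-\theta_{\xi'})\phi_\xi^2\phi_{\xi'}^2
 -K(0)\sum_\xi\phi_\xi^4 .
\]
Grouping by orbits gives~\eqref{def-a}.
\end{proof}

\subsection{Structure of the Bifurcated Attractor}
For a nonempty set $I\subset\{1,\ldots,m\}$, let $A_I$ be the principal
submatrix. We call $A$ \emph{regular} if every $A_I$ is invertible and
$x^I=A_I^{-1}(1,\ldots,1)^T$ has no zero entry.

\begin{theorem}\label{th-rect}
Let $\lambda_0\in\Gamma_n$, with $\rho_n$ not resonant.
\begin{enumerate}
\item If $x^TAx<0$ for some $x\ge0$, the transition is discontinuous.
If $2a_{jj}+\sum_ia_{ij}<0$ for all $j$, it is a jump.
\item If $x^TAx>0$ for all nonzero $x\ge0$, the transition is
continuous. If $A$ is also regular, Theorem~\ref{th-structure}(1)
applies. Each $I$ with $x^I>0$ then contributes $2^{|I|}$ steady states
to $\mA_\beta$, with $y_i=\pm(x_i^I)^{1/2}$ on $I$ and $y_i=0$
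elsewhere, and there are no others. Their index is the number of
negative eigenvalues of $A_I$ plus the number of $j\notin I$ with
$\sum_{i\in I}a_{ji}x_i^I<1$.
\item If $\max a_{ij}<3\min a_{ij}$, then $\mA_\beta$ is a $C^1$ sphere
of dimension $m-1$.
\item For fixed $B$, $G_2$, and $\lambda_0$, the matrix $A$ is regular
for all but finitely many values of $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Delta_EQ_4=-4\sum_j(2a_{jj}+\sum_ia_{ij})y_j^2$, so the
statements about the type follow from Theorem~\ref{th-type}. An
equilibrium with support $I$ satisfies $\sum_ja_{ij}y_j^2=1$ for
$i\in I$. Its Jacobian consists of the block $-2(y_ia_{ij}y_j)$ on $I$
and the diagonal entries $1-\sum_ia_{ji}y_i^2$ for $j\notin I$. If one
of the latter vanished, $x^{I\cup\{j\}}$ would have a zero entry.
Sylvester's law of inertia now gives (2).

In (3) all entries of $A$ are positive. The matrix $(|y_i|a_{ij}|y_j|)$
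on $I$ has the positive eigenvector $(|y_i|)$ with eigenvalue $1$. By
the Perron--Frobenius theorem, its other eigenvalues are smaller. For
$j\notin I$, comparison with a row indexed by $I$ gives
$\sum_ia_{ji}y_i^2<3$. So Theorem~\ref{th-structure}(2) applies.

For (4), note that $A=A^0-3cA^1$, where $A^0$ is independent of $c$ and
$A^1=(1-\delta_{ij}/\nu_i)$. The system $A_I^1x=(1,\ldots,1)^T$ has the
unique solution $x_i=\nu_i/(\sum_{j\in I}\nu_j-1)\ne0$. Hence the
determinants in Cramer's rule for $x^I$ are nonzero polynomials in $c$.
\end{proof}

On the arc $\Gamma_1$ of the square, we obtain the system of
Lemma~\ref{l-symmetric} with $m=2$, $\alpha=-K(0)/2$, and
$\sigma=-K(\pi/2)$. If $\alpha<0$ and $\alpha+\sigma<0$, we recover the
circle of~\cite[Theorem~5.1]{kwy}. Two points in that paper need
amendment. First, its coefficients omit the response of the constant
mode, which is the term $h(0)-c$. Second, the circle has exactly eight
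steady states whenever $\sigma\ne\alpha$, also for $\sigma<0$. The
stripes are stable if $\sigma<\alpha$ and unstable if $\sigma>\alpha$.

For large $n$, the counterpart of the two inequalities above is
\begin{equation}\label{H}
 K_*(0)>0,\qquad K_*(0)+2K_*(\pi/2)>0 .
\end{equation}
The polynomial $\det M(\cdot,d_*)$ has a double root at $\kappa_*$.
Lemma~\ref{l-exchange}(3) therefore gives
\begin{equation}\label{detlimit}
 \det M(s\kappa)\to(s-1)^2\det B\qquad(n\to\infty),
\end{equation}
uniformly for $0\le s\le4$ and $\lambda_0\in\Gamma_n$. In particular,
$h\to h_*$ uniformly on compact subsets of $[0,4]\setminus\{1\}$.

\begin{theorem}\label{th-spheres}
Let $\Omega$ be a square and assume~\eqref{H}. For every $m\ge1$ there
are infinitely many $n$ such that the following statements hold at each
point of $\Gamma_n$, for small $\beta>0$.
\begin{enumerate}
\item The transition is continuous, and $\mA_\beta$ is homeomorphic to
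$S^{m-1}$.
\item $\mA_\beta$ consists of exactly $3^m-1$ steady states $w_\epsilon$
and of heteroclinic orbits. The index of $w_\epsilon$ is
$k(\epsilon)-1$, so exactly $2m$ of them are stable.
\item A heteroclinic orbit in $\mA_\beta$ runs from $w_\epsilon$ to
$w_{\epsilon'}$ if and only if $\epsilon'\prec\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m\ge2$ and let $\delta>0$ be small. By Hecke's theorem
(Section~\ref{a-nt}), there are infinitely many primes $p=z\bar z$ with
$z\in\mathbf Z[\mathrm i]$ and $0<\arg z<\delta/m$. Up to units, the
Gaussian integers of norm $2p^{m-1}$ are
$(1+\mathrm i)z^j\bar z^{\,m-1-j}$, $0\le j<m$. So the eigenvalue with
$k_1^2+k_2^2=2p^{m-1}$ has multiplicity $m$, and all
$|\theta_i-\pi/4|<\delta$. For $m=1$, take $k_1^2+k_2^2=2\cdot4^j$.

As $\delta\to0$ and $n\to\infty$, formula~\eqref{def-a} gives
$a_{ii}\to-\alpha$ and $a_{ij}\to-\sigma$ for $i\ne j$, uniformly on
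$\Gamma_n$, where
\begin{equation}\label{diag}
 -\alpha=\tfrac14\bigl(K_*(0)+2K_*(\pi/2)\bigr),\qquad
 -\sigma=-\alpha+\tfrac14K_*(0).
\end{equation}
By~\eqref{H}, $\sigma<\alpha<0$. Morse--Smale systems form an open set
and are structurally stable. So the assertions follow from
Lemma~\ref{l-symmetric} and Theorem~\ref{th-structure}.
\end{proof}

\section{Bifurcation Analysis -- Large Domains\label{s-high}}

In this section we assume that $q_*\ne0$.

\subsection{Near Resonance}
We first show that nearly resonant interactions are large and that all
of them have the destabilizing sign.

\begin{lemma}\label{l-pole}
Let $\Omega$ be a rectangle or a cube. There are $C_0,c_0>0$ with the
following property. For each $\eta>0$ and all sufficiently large $n$,
\[
 h(s)\ge-C_0+\frac{c_0}{(s-1)^2+\eta}
\]
whenever $\lambda_0\in\Gamma_n$ and $s=\rho_j/\rho_n\le4$ with $j\ne n$.
\end{lemma}

\begin{proof}
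Write $h(s)=c+h_1(s,\kappa)/\det M(s\kappa)$, where
\[
 h_1(s,\kappa)=-2\zeta^*\cdot
 G_2\bigl(\zeta,\adj M(s\kappa)\,G_2(\zeta,\zeta)\bigr)
\]
is continuous. The adjugate of $M(\kappa)$ is
$\tr M(\kappa)\,\zeta\zeta^{*T}$, so
\[
 h_1(1,\kappa)=2|\tr M(\kappa)|\,q^2 .
\]
Hence there is a $\delta>0$ such that $h_1$ has a positive lower bound
for $|s-1|\le\delta$ and large $n$. By Lemma~\ref{l-exchange}(1)
and~\eqref{detlimit}, for the stated values of $s$ and large $n$,
\[
 0<\det M(s\kappa)\le\bigl((s-1)^2+\eta\bigr)\det B .
\]
This proves the bound for $|s-1|\le\delta$. For $|s-1|>\delta$, both
$h(s)$ and the fraction are bounded, independently of $\eta$ and of
large $n$.
\end{proof}

We measure the spread of the wave vectors by the coefficients
\[
 \mu_n(j)=\frac1{|S_n|}\sum_{\xi\in S_n}e^{\mathrm ij\theta_\xi}.
\]

\begin{lemma}\label{l-spread}
Let $\Omega$ be a rectangle. There are $J$ and $n_0$ such that, if
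$n\ge n_0$ and $\sum_{j=1}^J|\mu_n(j)|\le1/J$, the transition is
discontinuous at every point of $\Gamma_n$. If $\rho_n$ is not resonant,
it is a jump.
\end{lemma}

\begin{proof}
For large $n$ we have $q\ne0$, which settles the resonant case. Suppose
that $\rho_n$ is not resonant, and let $\theta$ be the angle between
$\xi,\xi'\in S_n$. Then $\rho_n(2\pm2\cos\theta)=|\xi\pm\xi'|^2$ are
eigenvalues different from $\rho_n$. By Lemma~\ref{l-pole},
\[
 K(\theta)\le K_\eta(\theta):=3C_0-\frac{c_0}{(1+2\cos\theta)^2+\eta}.
\]
The mean of $K_\eta$ over the circle tends to $-\infty$ as $\eta\to0$.
Fix $\eta$ so that it is at most $-3$, and fix a real trigonometric
polynomial $T$ with $K_\eta\le T\le K_\eta+1$. If $J$ exceeds both
$\deg T$ and $2\|T\|_\infty$, the hypothesis gives
\[
 \sum_{\xi\in S_n}T(\theta_\xi-\theta)\le-|S_n|
 \qquad\text{for all }\theta .
\]
By~\eqref{def-a},
$a_{ij}=\nu_i^{-1}\bigl(\sum_{\xi\in O_i}K(\theta_\xi-\theta_j)
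-\delta_{ij}K(0)\bigr)$.
Now $K(0)$ is bounded, and $\nu_i=4$ with at most two exceptions.
Therefore
\[
 2a_{jj}+\sum_ia_{ij}\le-\tfrac14|S_n|+C_1 ,
\]
where $C_1$ does not depend on $j$, $J$, or $n\ge n_0$.

It remains to see that $S_n$ is large. The Fej\'er kernel of degree $J$
is nonnegative and has the value $J+1$ at its center. Center it at a
point of $S_n$ and average over $S_n$. This gives
$(J+1)/|S_n|\le1+2/J\le3$. If $J>12C_1$, then $|S_n|>4C_1$, and
Theorem~\ref{th-rect}(1) applies.
\end{proof}

The next lemma is proved in Section~\ref{a-proof}.

\begin{lemma}\label{l-arith}
Let $(\ell_1/\ell_2)^2$ be rational, and fix $j\ge1$ and $\eta>0$. The
number of $k\le n$ with $|\mu_k(j)|>\eta$ is at most
$n(\log n)^{-1/2+o(1)}$.
\end{lemma}

\subsection{Frequency of Continuous Transitions}
Put
\[
 \varpi=\frac2\pi\operatorname{meas}
 \{\theta\in(0,\pi/2):\ K_*(0)+2K_*(2\theta)>0\}.
\]
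Below, a statement holds \emph{along} an arc if it holds at each of its
points.

\begin{theorem}\label{th-main}
Let $\Omega=(0,\ell_1)\times(0,\ell_2)$ and $q_*\ne0$.
\begin{enumerate}
\item Let $(\ell_1/\ell_2)^2$ be rational. For all $k\le n$, with at
most $n(\log n)^{-1/2+o(1)}$ exceptions, the transition is discontinuous
along $\Gamma_k$, and is a jump if $\rho_k$ is not resonant. On a
square, all these transitions are jumps.
\item Let $(\ell_1/\ell_2)^2$ be rational and assume~\eqref{H}. For some
$c_1>0$ and all large $n$, the transition is continuous along at least
$c_1n(\log n)^{-1/2}$ of the first $n$ arcs.
\item Let $(\ell_1/\ell_2)^2$ be irrational. The transition is
continuous along $\Gamma_n$ for a set of $n$ of density $\varpi$, and is
a jump along $\Gamma_n$ for a set of density $1-\varpi$. We always have
$\varpi<1$, and $\varpi>0$ under~\eqref{H}.
\end{enumerate}
\end{theorem}

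\begin{proof}
(1) Take $J$ from Lemma~\ref{l-spread}, and apply Lemma~\ref{l-arith}
with $\eta=J^{-2}$ to $j=1,\ldots,J$.

(2) The eigenvalues are proportional to the values of a form
$b_1k_1^2+b_2k_2^2$, where $b_1,b_2$ are coprime positive integers. If
$x$ is its $n$th positive value, then $n\asymp x(\log x)^{-1/2}$ by
Bernays's theorem. Fix a small $\delta>0$. By Hecke's theorem, at least
a constant times $x/\log x$ of these $n$ values are primes having a wave
vector with $|\theta_\xi-\pi/4|<\delta$. The representation of a prime
is unique up to signs and, if $b_1=b_2=1$, up to interchange. So all the
angles $\theta_i$ of such an eigenvalue are within $\delta$ of $\pi/4$.
For small $\delta$ and large primes, the entries of $A$ are close to the
positive numbers~\eqref{diag}. The transition is then continuous by
Theorem~\ref{th-rect}(2).

(3) Every eigenvalue is simple. So the eigenvalues correspond
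bijectively to the wave vectors in the closed first quadrant, ordered by
length. The number of lattice points in a large sector is asymptotically
proportional to its area. Hence the angles $\theta$ of these vectors are
uniformly distributed in $[0,\pi/2]$. Off the axes,
$4a_{11}=K(0)+2K(2\theta)$.

The limit $K_*(0)+2K_*(2\theta)$ is a rational function of
$\cos2\theta$. Since $h_1(1,\kappa_*)>0$, it tends to $-\infty$ at its
poles $\pi/6$ and $\pi/3$. So it has finitely many zeros, and
$\varpi<1$. Remove small neighborhoods of the zeros, the poles, and the
endpoints. For the remaining angles and large $n$, the eigenvalue is not
resonant and $a_{11}$ has the sign of the limit along $\Gamma_n$. By
Theorem~\ref{th-rect}, a positive sign gives a continuous transition and
a negative sign gives a jump. Shrinking the neighborhoods yields the two
densities. Under~\eqref{H}, the limit is positive at $\theta=\pi/4$.
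\end{proof}

In three dimensions, continuous transitions are much rarer.

\begin{theorem}\label{th-cube}
Let $\Omega=(0,\ell)^3$ and $q_*\ne0$. Write
$\rho_n=(\pi/\ell)^24^jN$ with $4\nmid N$. If $N$ is sufficiently large,
the transition is discontinuous along $\Gamma_n$. Hence at most
$O(\log n)$ of the first $n$ arcs contain a continuous transition.
\end{theorem}

\begin{proof}
Choose $\eta$ with $c_0/(2\eta)>16^4C_0$. If $N$ is large, so is $n$,
and $q\ne0$. By Duke's theorem, there are critical wave vectors
$\xi,\xi'$ for which $s=|\xi+\xi'|^2/\rho_n$ satisfies
$(s-1)^2\le\eta$. By Theorem~\ref{th-type}(1) we may assume that
$Q_3\equiv0$. Then no sum of two critical wave vectors is critical.

Let $\phi\in E_n$ be the sum of the plane waves whose wave vectors arise
from $\xi$ or $\xi'$ by sign changes. There are at most $16$ of them, so
$\langle\phi^4\rangle\le16^4$. The Fourier coefficient of $\phi^2$ at
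$\xi+\xi'$ is at least $1$. Lemma~\ref{l-pole} gives
$Q_4(\phi)\ge-16^4C_0+c_0/(2\eta)>0$, and Theorem~\ref{th-type}(1)
applies. The count follows from $\rho_n\le(\pi n/\ell)^2$.
\end{proof}

A hypothesis on the quadratic terms is necessary in both theorems. If
$G_2=0$ and $c<0$, then $Q_4=c\langle\phi^4\rangle$, and the transition
is continuous on any domain.

\section{Examples}

In both examples we substitute $U=\bar u(1+u)$ and $V=\bar v(1+v)$. This
changes $q$ and $h$ only by positive factors. We write $\kappa$ for
$\kappa_*$.

\subsection{Schnakenberg Equation}
Here $f=a-U+U^2V$ and $g=b-U^2V$ with $a,b>0$. Condition~\eqref{kin}
reads $0<b-a<(a+b)^3$. Put $r=b/(a+b)$, $\omega=(a+b)^2$, and
$\mathbf e=(r,-\omega)$. Then
\[
 B=\begin{pmatrix}2r-1&r\\-2\omega&-\omega\end{pmatrix},\qquad
 G=(u^2+2uv+u^2v)\,\mathbf e .
\]
The double root of~\eqref{det} is given by $d_*\kappa^2=\omega$ and
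$(1+\kappa)^2=2r$, so $0<\kappa<\sqrt2-1$. Multiplication by $M$ confirms
that
\[
 \zeta=\Bigl(1,\frac{-2\kappa}{1+\kappa}\Bigr),\qquad
 M(s\kappa)^{-1}\mathbf e=\frac{(-rs/\kappa,\ 1+s\kappa)}{(s-1)^2}.
\]
The formula for the adjugate gives
$\zeta^*\cdot\mathbf e=\omega r/(\kappa|\tr M(\kappa)|)>0$. Hence $q_*$
is a positive multiple of $1-3\kappa$. Up to a common positive factor,
\begin{align*}
 h_*(s)&=-2\kappa^2+(1-3\kappa)\frac{(1-3\kappa^2)s-2\kappa}{(s-1)^2},\\
 K_*(0)&=\tfrac29(-2+25\kappa-24\kappa^2-18\kappa^3),\\
 K_*(0)+2K_*(\pi/2)&=\tfrac29(-38+187\kappa-24\kappa^2-342\kappa^3).
\end{align*}
Both cubics are concave for $\kappa>0$ and positive at $1/4$ and $1/2$,
so they are positive in between. Thus $q_*\ne0$ exactly when $b\ne8a$,
and~\eqref{H} holds whenever $7b\ge25a$. In particular, all of
Theorems~\ref{th-spheres}, \ref{th-main}, and~\ref{th-cube} apply to the
example $a=2$, $b=100$ of~\cite{kwy}.

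\subsection{Gierer--Meinhardt Equation}
Here $f=a-bU+U^2/V$ and $g=U^2-V$, with $0<a<1$ and
$0<b<(1+a)/(1-a)$. With $r=b/(1+a)$,
\[
 B=\begin{pmatrix}2r-b&-r\\2&-1\end{pmatrix},\qquad
 G=\Bigl(\frac{r(u-v)^2}{1+v},\ u^2\Bigr).
\]
The number $t=d_*\kappa$ satisfies $(1+1/t)^2=2/(1+a)$. We have
$\zeta=(1,2/(1+t))$, and $\zeta^*$ is a positive multiple of
$(1+t,-r)$. So $q_*$ is a positive multiple of $t-3$, and it vanishes
only for $a=1/8$.

At $a=1/8$ the function $K_*$ is constant, an instance of the parameter
collapse found in~\cite{js}. Indeed, the double root gives
$\zeta^*\cdot D\zeta=0$, so $q_*=0$ makes $G_2(\zeta,\zeta)$ a multiple
of $D\zeta$. Since $M(s\kappa)\zeta=(1-s)\kappa D\zeta$, the second term
of~\eqref{def-h} vanishes for $s\ne1$. The cubic term
$(-rv(u-v)^2,0)$ gives $c_*<0$, so $K_*=-3c_*>0$. By continuity, for
each $b<9/7$, both $q_*\ne0$ and~\eqref{H} hold for all $a\ne1/8$ near
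$1/8$.

\section{Conclusions}

The transition at the first eigenvalue of a square is not representative
of the later ones. For any two-species system with $q_*\ne0$, almost
every arc of the stability boundary gives a jump. Under~\eqref{H}, the
continuous transitions make up a fraction $(\log n)^{-1/2+o(1)}$ of the
first $n$ arcs, and their attractors include spheres of every dimension.
An arbitrarily small change of the aspect ratio gives them a positive
density.

These results are local. The neighborhood $\mathcal U$ and the range of
$\beta$ depend on $\lambda_0$, and we do not determine where solutions
go after a jump. Patterns of finite amplitude may well be stable there.
We have not treated the corners between arcs. We assert that
$\mA_\beta$ is a sphere only under the hypotheses of
Theorem~\ref{th-structure}(2) or~(3).

\appendix
\section{Invariant Manifolds and Lattice Points}

\subsection{Reduction Method\label{a-dyn}}
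Cut off $G$ outside a small ball of $X$. The parameter $d$ enters the
integral form of~\eqref{eq-w} through $e^{td\Delta}$, whose derivatives
in $d$ obey the same smoothing estimates. So the time-one map is smooth
in $(w,d)$. Under Lemma~\ref{l-exchange}(2), the center-manifold and
invariant-foliation theorems~\cite{henry,cht} give the following for
small $\beta$.

There is an invariant graph $z=\Phi(\phi,\beta)=O(|\phi|^2)$, of class
$C^5$ near the origin, which contains all small complete orbits. There
is also a continuous \emph{asymptotic phase} $\Theta:X\to E_n$. The
solution starting at $w$ and the solution on the graph starting over
$\Theta(w)$ differ by at most $C\|w\|_Xe^{-\omega t}$, with $C,\omega>0$
independent of $\beta$. Each level set of $\Theta$ is a graph over the
subspace $\phi=0$. Thus $\Theta$ is injective on each slice
$z=\mathrm{const}$, and by invariance of domain it is an open map.

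We use two further results on $C^1$-small perturbations of a vector
field. A compact, attracting, normally hyperbolic $C^1$ manifold
persists as the maximal invariant set in a fixed
neighborhood~\cite{hps}. Morse--Smale fields on a closed manifold form
an open set, and each is topologically equivalent to its small
perturbations by a homeomorphism near the identity~\cite{ps}. For our
gradient systems, Morse--Smale means that the equilibria are hyperbolic
and that their stable and unstable manifolds meet transversally.

\subsection{Results from Number Theory\label{a-nt}}
We use the following classical facts.

(a) A primitive positive definite integral binary quadratic form takes
$\asymp x(\log x)^{-1/2}$ distinct values up to $x$
(Bernays~\cite{ber}). At the integer points of any fixed open sector, it
takes $\gg x/\log x$ prime values up to $x$ (Hecke~\cite{hecke}). A
prime has at most one representation $b_1k_1^2+b_2k_2^2$ in positive
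integers $k_1,k_2$, up to interchange if $b_1=b_2=1$ (Euler).

(b) Let $\psi$ be a unitary character of the fractional ideals prime to
$\ff$ in an imaginary quadratic field. Suppose that
$\psi((t))=(t/|t|)^j$ for $t\equiv1\bmod^\times\ff$, with $j\ne0$. Then
the sum of $\psi(\fp)$ over the prime ideals of norm at most $x$ is
$o(x/\log x)$~\cite{hecke}.

(c) If $F$ is multiplicative and $0\le F\le1$, then \cite[Chapter~0]{ht}
\[
 \sum_{N\le x}F(N)\ll\frac{x}{\log x}\exp\sum_{p\le x}\frac{F(p)}p .
\]

(d) As $N\to\infty$ with $N\not\equiv0,4,7\bmod8$, the directions of the
vectors $k\in\mathbf Z^3$ with $|k|^2=N$ become uniformly distributed on
the sphere (Duke~\cite{duke,dsp}).

\subsection{Proof of Lemma~\ref{l-arith}\label{a-proof}}
Identify $\R^2$ with $\mathbf C$. After a dilation, the lattice of wave
vectors is a subgroup $\mathcal L$ of finite index in the ring of
integers $\mathcal O$ of the imaginary quadratic field
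$\mathbf Q(\mathrm i\ell_1/\ell_2)$. Choose an integer $\ff\ge3$,
divisible by the discriminant, with $\ff\mathcal O\subset\mathcal L$.
Let $H$ be the order of the ray class group modulo $\ff$. The positive
eigenvalues correspond to the integers $N\ge1$ for which
$S(N)=\{\xi\in\mathcal L:\xi\bar\xi=N\}$ is nonempty. Let $\mu[N]$ be
the average of $(\xi/|\xi|)^j$ over $S(N)$.

\emph{Step 1: a partition of $S(N)$.}
Let $p_1,\ldots,p_k$ be the split primes that do not divide $\ff$ and
that divide $N$ exactly once. Call $\xi,\xi'\in S(N)$ equivalent if
$\xi'/\xi\equiv1\bmod^\times\ff$ and the ideal $(\xi'/\xi)$ involves
only primes above $p_1,\ldots,p_k$.

Fix $\xi$. Exactly one prime $\fp_i$ above $p_i$ divides $\xi$. For
$I\subset\{1,\ldots,k\}$, put $\fa_I=\prod_{i\in I}\bar\fp_i/\fp_i$. If
the ray class of $\fa_I$ is trivial, then $\fa_I$ has a generator
$t_I\equiv1\bmod^\times\ff$, which is unique because $\ff\ge3$. The
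number $\xi t_I$ is integral, has norm $N$, and is congruent to $\xi$
modulo $\ff\mathcal O$. So it lies in $S(N)$. These numbers are
distinct, and they make up the equivalence class of $\xi$.

There are at least $2^{k-H+1}$ of them, by an argument of the kind used
by Olson~\cite{olson}. Adjoin the $k$ factors one at a time, and count
for each ray class the subsets whose product lies in it. The set of
attained classes grows in at most $H-1$ steps, and in those steps the
least positive count does not decrease. In every other step, that set is
invariant under the new factor, so the least positive count at least
doubles. The trivial class is attained by the empty set.

\emph{Step 2: a bound for $\mu[N]$.}
The character $(t)\mapsto(t/|t|)^j$, defined for
$t\equiv1\bmod^\times\ff$, has $H$ extensions $\chi$ to the fractional
ideals prime to $\ff$. By orthogonality, the sum of $(\xi'/|\xi'|)^j$
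over the class of $\xi$ equals
\[
 \Bigl(\frac{\xi}{|\xi|}\Bigr)^j\frac1H\sum_\chi\prod_{i=1}^k
 \bigl(1+\chi(\bar\fp_i/\fp_i)\bigr).
\]
The number $b_\chi(p)=\frac12|1+\chi(\bar\fp/\fp)|$ does not depend on
the choice of $\fp$ above $p$. Dividing by the size of the class and
averaging over the classes, we obtain
\begin{equation}\label{mubound}
 |\mu[N]|\le2^H\max_\chi\prod_{i=1}^kb_\chi(p_i).
\end{equation}

\emph{Step 3: high moments.}
Fix an integer $r\ge1$. Define a multiplicative function $F_\chi$ by
$F_\chi(p)=b_\chi(p)^{2r}$ at split primes $p\nmid\ff$, by
$F_\chi(p)=0$ at inert primes, and by the value $1$ at all other prime
powers. An inert prime cannot divide a norm exactly once. So
by~\eqref{mubound}, $|\mu[N]|>\eta$ implies
$\sum_\chi F_\chi(N)\ge(2^{-H}\eta)^{2r}$.

The character $\psi(\fa)=\chi(\bar\fa/\fa)$ satisfies
$\psi((t))=(t/|t|)^{-2j}$ for $t\equiv1\bmod^\times\ff$. Hence (b)
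applies to all its nonzero powers. Expand
$b_\chi(p)^{2r}=4^{-r}(2+\psi(\fp)+\psi(\fp)^{-1})^r$. The constant term
is $\tau_r=4^{-r}\binom{2r}{r}$, and the split primes have density
$1/2$. Partial summation gives
\[
 \sum_{p\le x}\frac{F_\chi(p)}p
 =\bigl(\tfrac12\tau_r+o(1)\bigr)\log\log x .
\]
By (c), at most $x(\log x)^{-1+\tau_r/2+o(1)}$ integers $N\le x$ have
$|\mu[N]|>\eta$. Since $r$ is arbitrary and $\tau_r\to0$, their number
is at most $x(\log x)^{-1+o(1)}$. Finally, if $x$ is the integer that
corresponds to $\rho_n$, then $n\asymp x(\log x)^{-1/2}$ by (a). This
proves the lemma. \qed

\end{document}
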